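\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\smallskip\emph{\underline{#1}}}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Standing assumption}
\numberwithin{equation}{section}

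\title[Smoothing for rough Volterra equations]{Smoothing estimates depending only on ellipticity for rough stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a uniformly elliptic stochastic Volterra equation with multiplicative noise and kernel $t^{H-1/2}$, and a bounded measurable functional of its path away from the initial time. We prove that, for every dimension and ellipticity ratio, the expectation has $(1-o(1))/H$ bounded derivatives in the initial condition as $H\to0$, with bounds that do not depend on any regularity of the coefficients. For diffusions, Safonov's counterexample rules out even a gradient bound of this kind. For every $H<1/2$ we obtain all orders below $1/H$ when the diffusion matrix is uniformly continuous, and all orders below $1/H+\eta$ when the coefficients are $\eta$-H\"older. The thresholds $1/H$ and $1/H+\eta$ are optimal. The derivatives are given by Bismut--Elworthy--Li formulae, which extend to unbounded directions such as the kernel itself. The proof rests on a self-averaging property of the diffusion matrix for small $H$.
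\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an elliptic diffusion, the smoothing effect of the semigroup is limited by the regularity of the coefficients. If they are $\eta$-H\"older, Schauder theory gives $2+\eta$ derivatives. If only ellipticity is known, the Krylov--Safonov theorem \cite{KS79,KS81} gives a small H\"older exponent, and Safonov \cite{Saf88} showed that nothing better is true. This paper shows that the picture is very different for the stochastic Volterra equation (SVE)
\begin{equation}\label{eq:SVE}
X^g_t=g(t)+\int_0^tK(t-r)\big(b(r,X^g_r)\,\D r+\sigma(r,X^g_r)\,\D W_r\big),\qquad K(t)=\sqrt{2H}\,t^{H-1/2},
\end{equation}
in $\RR^d$, where $t\in[0,1]$, $H\in(0,1/2)$, and $a=\sigma\sigma^\top$ satisfies $\Lambda^{-1}I\le a\le\Lambda I$. The factor $\sqrt{2H}$ is only a normalisation.

\subsection{Goals}
Let $\Phi(g)=\EE[\phi(X^g)]$. Pannier \cite{Pan26} proved a Bismut--Elworthy--Li (BEL) formula for $\Phi$ along Cameron--Martin directions. For $\Cc^1$ coefficients he also obtained one derivative along constant directions, provided $\phi$ is a function of $X_1$ with H\"older exponent above $2H$. He interpreted this as evidence that rougher kernels smooth more. He left open the derivative along the kernel for multiplicative noise, and suggested that the regularity of the coefficients might be relaxed. We address two questions.
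\begin{description}
\item[Smoothing] How many derivatives does $\Phi$ have when $\phi$ is merely bounded, and how much regularity of the coefficients do they require?
\item[Directions] Along which curves, possibly unbounded, are these derivatives given by an integration by parts?
\end{description}

\subsection{Contributions}
Throughout, $\phi$ is a bounded Borel functional of the path on $[\tau,1]$, for some $\tau\in(0,1]$.

\smallskip
\textbf{(Ellipticity alone)} Our main result is that a rough enough kernel removes the need for regular coefficients. For all $d$, $\Lambda$ and $\theta<1$ there is $H_0>0$ such that, for $H\le H_0$ and $r<\theta/H$,
\begin{equation}\label{eq:intro}
\norm{x\mapsto\Phi(g+x)}_{\Cc^r(\RR^d)}\le C\norm{\phi}_\infty .
\end{equation}
The constant depends on the coefficients only through $\Lambda$ and $\norm b_\infty$, and $\Lambda$ may be arbitrarily large (Theorem~\ref{thm:IBP}). In particular, if $b=0$, $n\ge1$ and $H$ is small in terms of $(d,\Lambda,n)$, scaling gives
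\begin{equation}\label{eq:introT}
|\nabla_x^n\,\EE[\varphi(X^x_T)]|\le C(d,\Lambda,H,n)\,T^{-nH}\norm\varphi_\infty\qquad\text{for all }T>0.
\end{equation}
For $H=1/2$, $d=3$ and suitable $\Lambda$, this is false already for $n=1$. Indeed, in the interior of a ball, a bounded harmonic function of a diffusion is reproduced by the semigroup up to an error $O(e^{-c/T})$. So \eqref{eq:introT} would give interior H\"older estimates of every order below one, contrary to \cite{Saf88}.

\smallskip
\textbf{(The optimal order)} For every $H<1/2$, the bound \eqref{eq:intro} holds for all $r<1/H$ if $a$ is uniformly continuous in space. It holds for all $r<1/H+\eta$ if $a$ and $b$ are $\eta$-H\"older. The gain of two derivatives in Schauder theory thus becomes a gain of $1/H$. Proposition~\ref{prop:sharp} shows that neither threshold can be raised.

\smallskip
\textbf{(Integration by parts)} In all three cases the derivatives are given by BEL formulae, and unbounded directions are allowed. One derivative along $K$ always exists. With H\"older coefficients two exist, for every $H<1/2$.

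\smallskip
\textbf{(Loss of memory)} These statements follow from Theorem~\ref{thm:memory}. It says that an arbitrary change of the initial curve on $[0,\delta]$ moves the law of the path on $[\tau,1]$ by at most $C\delta^\theta$ in total variation.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Regularity used}&\textbf{Range of $H$}&\textbf{Order along constants}&\textbf{Order along $K$}\\ \hline
none&$H\le H_0(d,\Lambda,\theta)$&$r<\theta/H$&1\\ \hline
$a$ uniformly continuous&$H<1/2$&$r<1/H$&1\\ \hline
$a,b$ $\eta$-H\"older&$H<1/2$&$r<1/H+\eta$&2\\ \hline
\end{tabular}
\smallskip
\caption{The three regimes, all for bounded measurable test functions. In the first line $\theta\in(1/2,1)$ is arbitrary.}
\end{table}

\subsection{The mechanism}
Here is an informal account of the proof. The past acts on the future only through the martingale $M=\int\sigma(r,X_r)\D W_r$. Suppose that, on every time scale, $\langle M\rangle$ is nearly deterministic and nearly insensitive to regular Cameron--Martin shifts of unit size. Then the equation is a small perturbation of one with additive noise, and second derivatives of $\Phi$ can be bounded by an absorption argument (Section~\ref{sec:second}).

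For continuous $a$ this property is clear on short intervals. The main work is to prove it for small $H$ without any continuity (Section~\ref{sec:avg}). A regular unit shift has amplitude $\sqrt H$, while $X_1$ fluctuates at order one. Moreover, the curve $(\EE[X_u|\Ff_t])_{u\in[t,1]}$ is constant up to such a shift. The infinite-dimensional state is therefore nearly summarised by the $d$-dimensional martingale $\EE[X_1|\Ff_t]$, to which the Krylov--Safonov estimate applies. This shows that expectations barely react to unit shifts. Applied to the test function $a$ itself, that is the property we started from. A continuity argument in the Lipschitz constant of $\sigma$ breaks the circle.

\subsection{Relevant literature}
The closest work is \cite{Pan26}. It allows more general kernels, and it treats the kernel direction for additive noise. We take from it the Cameron--Martin formula, its Girsanov interpretation, and the idea of measuring a direction by a power-weighted norm of its control. Derivatives along the kernel appear in the functional It\^o formula of \cite{VZ19}. In \cite{GP25} the second such derivative is constructed for smooth data, assuming $H>1/4$ when the noise is multiplicative. A smoothing property for linear equations with additive noise is proved in \cite{BdF26}. The Markovian lift itself is not strong Feller \cite{Ham24}. For non-degenerate SVEs with irregular coefficients, weak well-posedness is studied in \cite{Ham25} and occupation measures in \cite{Fri24}. Gains of order $1/H$ are familiar from regularisation by additive fractional noise \cite{CG16}. There the irregular coefficient is a drift, whereas here it multiplies the noise.

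The clock used in Section~\ref{sec:avg} is inspired by the logarithmic time scale of the two-dimensional stochastic heat equation \cite{DGu22,DGr23}, although we use no result from those papers. Comparison with a simpler equation on every scale, followed by absorption, is a classical scheme in elliptic regularity \cite{AL87,Caf89,Sim97}.

\subsection{Open questions}
Like the Krylov--Safonov estimate, our bounds are a priori estimates. They pass to limits of mollified equations (Corollary~\ref{cor:limit}), but for discontinuous coefficients we do not prove that such limits solve \eqref{eq:SVE} or are unique. Our $H_0$ is not explicit, and we do not know how it must depend on $d$ and $\Lambda$. The endpoint orders and other kernels are not treated.

\subsection{Outline}
Section~\ref{sec:setup} collects the tools. Section~\ref{sec:memory} proves the loss of memory estimate. Section~\ref{sec:IBP} derives the smoothing estimates and BEL formulae, and proves optimality. A qualitative bound is deferred to Appendix~\ref{sec:app}.

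\section{Setup and preliminary results}\label{sec:setup}

\subsection{Notations}
We write $\norm\cdot_{L^p}$ for the norm of $L^p(\Omega)$ and $j_+=\max(j,0)$. Points of $\RR^d$ are identified with constant curves. Set $\nu=H+1/2$, $c_\nu=\sin(\pi\nu)/\pi$ and $\gamma=2/5$. For a path $m$ we use the scale-invariant seminorm
\[
[m]_{s,t}=(t-s)^{\gamma-1/2}\sup_{s\le r<r'\le t}\frac{|m_{r'}-m_r|}{(r'-r)^\gamma}.
\]
By the BDG inequality and Kolmogorov's criterion,
\begin{equation}\label{eq:Kol}
\Big\lVert\Big[\int u\,\D W\Big]_{s,t}\Big\rVert_{L^p}\le C_p\sup_{r\in[s,t]}\norm{u_r}_{L^p},\qquad p\ge12.
\end{equation}
If $h(t)=\int_s^tK(t-r)h^*(r)\D r$ for $t>s$, we call $h^*$ the \emph{control} of $h$ from time $s$. It is unique. The Cameron--Martin space $\Hh$ consists of the curves with a square integrable control from time $0$, with $\norm h_\Hh=\norm{h^*}_{L^2(0,1)}$. Note that $|h(t)|\le t^H\norm h_\Hh$.

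For $v>0$, the curves $1$ and $K(v+\cdot)$ have the respective controls
\begin{equation}\label{eq:controls}
\iota(u)=\frac{c_\nu}{\sqrt{2H}}\,u^{-\nu},\qquad k_v(u)=\frac{c_\nu\,v^\nu}{u^\nu(u+v)}.
\end{equation}
Both classical identities are Beta integrals, the second after the substitution $z=u(t+v)/(t(u+v))$.

\subsection{Stochastic Volterra equations}
\begin{assumption}
The coefficients $b$ and $\sigma$ are bounded, Borel, and Lipschitz in $x$ uniformly in $t$. The matrix $a=\sigma\sigma^\top$ satisfies $\Lambda^{-1}I\le a\le\Lambda I$.
\end{assumption}
The Lipschitz condition ensures that \eqref{eq:SVE} has a unique strong solution for every continuous $g$ \cite{Zha10}. The Lipschitz constant will not enter our estimates. The law of the solution depends on $\sigma$ only through $a$.

Let $X^{s,g}$ be the solution started at time $s$ from $g\in\Cc([s,1])$, and let
\[
M^{s,g}_t=\int_s^t\big(b(r,X_r^{s,g})\D r+\sigma(r,X_r^{s,g})\D W_r\big).
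\]
We omit $s$ when it is zero. Let $m$ be a continuous path on $[s,t]$ which, near $t$, is H\"older of every order below $1/2$. We extend it by $m_s$ to the left of $s$ and define a curve on $[t,1]$ by
\[
\Kk_{s,t}m(t+u)=\int_s^tK(t+u-r)\,\D m_r:=-\int_0^\infty K'(u+v)(m_t-m_{t-v})\,\D v .
\]
By \eqref{eq:controls}, its control from time $t$ is
\begin{equation}\label{eq:Kcontrol}
(\Kk_{s,t}m)^*(t+u)=-\int_0^\infty\partial_vk_v(u)\,(m_t-m_{t-v})\,\D v .
\end{equation}

For $s<\tau$ put $F_s(g)=\EE[\phi(X^{s,g})]$, so that $F_0=\Phi$. The flow property (see \cite[Section 4.2]{Pan26}) reads
\begin{equation}\label{eq:flow}
\EE[\phi(X^{s,g})|\Ff_t]=F_t(g+\Kk_{s,t}M^{s,g}),\qquad s\le t<\tau.
\end{equation}
We shall also use scaling. If $\Delta=t-s$, the process $\Delta^{-H}X^{s,g}_{s+\Delta\cdot}$ solves an SVE on $[0,1]$ with diffusion coefficient
\[
\sigma^{s,t}(r,x)=\sigma(s+\Delta r,\Delta^Hx).
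\]
Under this map a control $h^*$ becomes $\Delta^{1/2}h^*(s+\Delta\,\cdot)$.

Given $s$, $g$ and a curve $h$ with square integrable control from time $s$, set
\[
I_t(h)=\int_s^t\big\langle(\sigma^\top a^{-1})(r,X_r^{s,g})h^*(r),\D W_r\big\rangle,\qquad\Ee_t(h)=\exp\Big(I_t(h)-\tfrac12\langle I(h)\rangle_t\Big),
\]
and $\Pi_t(h_1,\dots,h_n)=\partial_{\lambda_1}\cdots\partial_{\lambda_n}\Ee_t(\sum_i\lambda_ih_i)|_{\lambda=0}$. If the controls have $L^2$ norm at most one, each derivative of $\lambda\mapsto\Ee_t(\sum_i\lambda_ih_i)$ is bounded in $L^p$ on $[-1,1]^n$. The bound depends only on $\Lambda$, $n$, $p$ and the order.

\begin{lemma}\label{lem:Girsanov}
On $[s,t]$, the law of $M^{s,g+h}+\int_s^\cdot h^*(r)\D r$ under $\PP$ is the law of $M^{s,g}$ under $\Ee_t(h)\PP$. Consequently $F_s$ is smooth along such directions, and
\begin{equation}\label{eq:CM}
D^nF_s(g)(h_1,\dots,h_n)=\EE[\phi(X^{s,g})\,\Pi_1(h_1,\dots,h_n)].
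\end{equation}
\end{lemma}
\begin{proof}
Under $\Ee_t(h)\PP$, the process $W-\int\sigma^\top a^{-1}h^*\D r$ is a Brownian motion. With respect to it, $X^{s,g}$ solves the equation with initial curve $g+h$. Uniqueness in law gives the first claim. Take $t=1$ and differentiate to get the second.
\end{proof}
For $n=1,2$, these are the formulae of \cite[Theorem 3.1 and Proposition 5.1]{Pan26}.

\subsection{Weighted spaces}\label{sec:weights}
From here to the end of Section~\ref{sec:avg} we work with \emph{smooth data}. This means that $b=0$, that $\sigma=a^{1/2}$ has bounded $x$-derivatives of all orders, and that $\phi(x)=f(x(t_1),\dots,x(t_k))$ with $t_i\in[\tau,1]$, $f\in\Cc_b^\infty$ and $|f|\le1$. We fix
\[
\kappa=\max(H,1/8),\qquad\alpha\in(\kappa,1/2),\qquad\ua=\min(\alpha,\kappa+1/16).
\]
In this part of the paper, constants depend only on $(d,\Lambda,\kappa,\alpha)$ unless we say otherwise. \emph{In particular they are uniform in $H\le1/8$.}

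A \emph{weight} is a sequence $(w_j)_{j\in\mathbb Z}$ with $w_j=1$ for $j\le0$ and $2^{\ua}\le w_j/w_{j+1}\le2^\alpha$ for $j\ge0$. The default weight is $w_j=2^{-\alpha j_+}$. For $s<\tau$ let
\[
\rho_{s,j}=2^{-j}(\tau-s),\qquad A_{s,j}=(s+\rho_{s,j}/2,\,s+\rho_{s,j}]\cap(s,1].
\]
Let $V_s$ be the space of $h\in\Cc([s,1])$ having a control from time $s$ such that $(r-s)^{1/2+\kappa}h^*(r)$ is bounded. It contains the constants, and we equip it with the norm
\[
\norm h_s=\norm h_{s,\tau}=\sum_{j\in\mathbb Z}w_j\,\rho_{s,j}^{1/2}\,\norm{h^*}_{L^\infty(A_{s,j})}.
\]
A \emph{$j$-atom at $s$} is a curve $e\in V_s$ with $|e^*|\le\rho_{s,j}^{-1/2}\mathbf 1_{A_{s,j}}$. Its control has $L^2$ norm at most one.

\begin{lemma}\label{lem:restart}
Let $s<t<\tau$ and $\Delta=t-s$. For every weight,
\begin{equation}\label{eq:R0}
\norm{\Kk_{s,t}m}_t\le C\Big(\frac\Delta{\tau-t}\Big)^\kappa[m]_{s,t}.
\end{equation}
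If $\Delta=\rho_{s,i}$ with $i\ge1$, and $e$ is a $j$-atom at $s$, then
\begin{equation}\label{eq:R1}
\norm{\Kk_{s,t}m}_t\le Cw_i[m]_{s,t},\qquad\norm e_t\le Cw_j\,2^{-(1/2-\alpha)(j-i)_+}.
\end{equation}
\end{lemma}
\begin{proof}
Let $p(u)=\min(u^{-1/2-\kappa},u^{-3/2})$. Since $u+v\ge\max(u,u^{\kappa-H}v^{1-\kappa+H})$,
\begin{equation}\label{eq:kbound}
v|\partial_vk_v(u)|\le k_v(u)\le v^{\kappa-1/2}p(u),\qquad0<v\le1.
\end{equation}
In \eqref{eq:Kcontrol}, the range $v>\Delta$ contributes $k_\Delta(u)(m_t-m_s)$. As $\gamma+\kappa>1/2$, scaling and \eqref{eq:kbound} give
\[
|(\Kk_{s,t}m)^*(t+u)|\le C[m]_{s,t}\,\Delta^{-1/2}p(u/\Delta).
\]
A curve whose control is bounded by $\Delta^{-1/2}p(u/\Delta)$ has norm at most
\[
C\sum_lw_l\min\big((\Delta/\rho_{t,l})^\kappa,\ \Delta/\rho_{t,l}\big).
\]
Since $\sum_lw_l2^{\kappa l}\le C$, this yields \eqref{eq:R0}. If $\Delta=\rho_{s,i}$, then $\Delta/\rho_{t,l}$ is comparable to $2^{l-i}$, and the sum is at most $Cw_i$ because $\kappa<\ua\le\alpha<1$.

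Suppose $j\ge i$. The control of $e$ from time $t$ is $\int_s^tk_{t-r}(u)e^*(r)\D r$. By \eqref{eq:kbound} it is bounded by $C2^{-(j-i)/2}\Delta^{-1/2}p(u/\Delta)$. So $\norm e_t\le C2^{-(j-i)/2}w_i$, and $w_i\le2^{\alpha(j-i)}w_j$. If $j<i$, then $e^*$ is supported in $(t,t+\rho_{s,j}]$ and is also the control from time $t$. Hence $\norm e_t\le\sum_{l\ge j-1}w_l2^{-(l-j)/2}\le Cw_j$.
\end{proof}

The next lemma is proved in Appendix~\ref{sec:app}. The bound it gives on $B$ depends on the smoothness of the data, and we only use that $B$ is finite.

\begin{lemma}\label{lem:finite}
Let $\varrho\in(0,1]$ and take the weight $w_j=\max(2^{-\alpha j_+},\varrho\,2^{-\ua j_+})$. Let $B$ be the supremum of $|D^2F_s(g)(e,e')|/(w_jw_k)$ over all $s<\tau$, $g$, $j$, $k$, all $j$-atoms $e$ and all $k$-atoms $e'$ at $s$. Then $B<\infty$, and $|D^2F_s(g)(h,h')|\le B\norm h_s\norm{h'}_s$ for $h,h'\in V_s$.
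\end{lemma}

\subsection{Comparison with a Gaussian martingale}
We measure the distance from additive noise by
\begin{equation}\label{eq:defect}
\ep(\sigma)=\sup\big\lVert\langle M^{g+h}\rangle_t-\EE\langle M^g\rangle_t\big\rVert_{L^2}.
\end{equation}
The supremum is over $t\le1$, $g\in\Cc([0,1])$, and $h\in V_0$ with $\norm h_{0,1}\le1$ for the default weight. Such an $h$ satisfies
\begin{equation}\label{eq:unit}
|h^*(r)|\le r^{-1/2-\alpha},\qquad\norm h_{L^2(0,1)}\le C,\qquad|h(1)|\le C\sqrt H.
\end{equation}
Let $\bar M^g$ be the centred Gaussian martingale with bracket $\EE\langle M^g\rangle$.

\begin{lemma}\label{lem:CLT}
There is a non-decreasing function $\omega$, depending only on $(d,\Lambda)$ and with $\omega(0+)=0$, with the following property. For $g,h$ as in \eqref{eq:defect}, and for $M'$ equal to either $\bar M^g$ or $M^g$, there is a coupling such that
\[
\big\lVert[M^{g+h}-M']_{0,1}\big\rVert_{L^2}\le\omega(\ep(\sigma)).
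\]
\end{lemma}
\begin{proof}
Take any sequence $(H_n,\sigma_n,g_n,h_n)$ with $\ep(\sigma_n)\to0$. The functions $\EE\langle M^{g_n}\rangle$ are uniformly Lipschitz, so they converge uniformly along a subsequence. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK86}, the processes $M^{g_n+h_n}$, $M^{g_n}$ and $\bar M^{g_n}$ then converge in law, in $\Cc([0,1])$, to the same Gaussian martingale. Their H\"older seminorms of order $9/20>\gamma$ are bounded in every $L^p$. By Skorokhod's representation and interpolation, the convergence holds in the quadratic Wasserstein distance associated with $[\cdot]_{0,1}$. Their mutual distances therefore tend to zero along a subsequence of every such sequence, which proves the claim.
\end{proof}

\section{Loss of memory}\label{sec:memory}

Let $\mu^g$ be the law of $(X_t^g)_{t\in[\tau,1]}$. We consider an exponent $\theta>1/2$ in one of three regimes.
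\begin{itemize}
\item[(E)] $\theta<1$ and $H\le H_0(d,\Lambda,\theta)$.
\item[(UC)] $\theta<1$, and the functions $a(t,\cdot)$ have a common modulus of continuity.
\item[(H\"o)] $\theta<1+\eta H$, and $a(t,\cdot)$, $b(t,\cdot)$ are $\eta$-H\"older with a common constant, where $\eta\in(0,1]$.
\end{itemize}
A constant is \emph{structural} if it depends only on $d,\Lambda,H,\theta,\tau,\norm b_\infty$, on the modulus in regime (UC), and on $\eta$ and the H\"older constant in regime (H\"o).

\begin{theorem}\label{thm:memory}
For all $d$, $\Lambda$ and $\theta\in(1/2,1)$ one can choose $H_0(d,\Lambda,\theta)>0$ so that the following holds in each of the three regimes, with a structural constant $C$. Let $g,g'\in\Cc([0,1])$ agree on $[\delta,1]$. In regime {\rm(H\"o)} assume also that $\norm{g-g'}_\infty\le\delta^H$. Then
\begin{equation}\label{eq:memory}
\norm{\mu^g-\mu^{g'}}_{\rm TV}\le C\delta^\theta .
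\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proofmemory}, after two propositions on smooth data.

\subsection{A second order estimate}\label{sec:second}
Let $B_J$ be the supremum of $|D^2F_s(g)(e,e')|$ over all $s<\tau$, all $g$, and all atoms $e,e'$ at $s$ with indices at most $J$. By \eqref{eq:CM}, $B_J\le C$.

\begin{proposition}\label{prop:second}
There are $\ep_0>0$ and $J\ge1$, depending only on $(d,\Lambda,\kappa,\alpha)$, with the following property. If $\ep(\sigma^{s,t})\le\ep_0$ for all $0\le s<t\le\tau$, then, for the default weight,
\[
|D^2F_s(g)(h,h')|\le2^JB_J\norm h_s\norm{h'}_s,\qquad s<\tau,\quad h,h'\in V_s.
\]
\end{proposition}
\begin{proof}
We use the weight and the finite constant $B$ of Lemma~\ref{lem:finite}. Let $e$ be a $j$-atom and $e'$ a $k$-atom at $s$, with $j\ge k$ and $j>J$. We claim that for every $\lambda\in(0,1/2]$,
\begin{equation}\label{eq:claim}
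|D^2F_s(g)(e,e')|\le CBw_jw_k\Big(2^{-(1/2-\alpha)J}+2^J\big(\lambda+\lambda^{-2}\omega(\ep_0)\big)\Big),
\end{equation}
where $C$ does not depend on $J$, $\lambda$, $\ep_0$ or $\varrho$. Granting this, choose $J$, then $\lambda$, then $\ep_0$, so that the right side is at most $Bw_jw_k/2$. For $j,k\le J$ we have $w_jw_k\ge2^{-J}$. Hence $B\le\max(2^JB_J,B/2)$, that is, $B\le2^JB_J$. Letting $\varrho\to0$ gives the proposition.

\step{Step 1: Restarting the equation.} Put $i=j-J\ge1$ and $t=s+\rho_{s,i}$, and write $N^h=\Kk_{s,t}M^{s,g+h}$. Lemma~\ref{lem:restart} and \eqref{eq:Kol} give
\begin{equation}\label{eq:S1}
\norm e_t\le C2^{-(1/2-\alpha)J}w_j,\qquad\norm{e'}_t\le Cw_k,\qquad\EE\norm{N^h}_t^2\le Cw_i^2,\qquad w_i\le2^{J/2}w_j.
\end{equation}
Let $h=\lambda_1e+\lambda_2e'$ with $|\lambda_1|,|\lambda_2|\le1/2$, and with $\lambda_2=0$ if $k<i$. The control of $h$ is supported in $[s,t]$. By Lemma~\ref{lem:Girsanov},
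\begin{equation}\label{eq:S2}
\EE[G(h+N^h)]=\EE[G(N^0)\Ee_t(h)]
\end{equation}
for every measurable $G$ of polynomial growth. After rescaling $[s,t]$ to $[0,1]$, the curve $h$ is admissible in \eqref{eq:defect}. So Lemma~\ref{lem:CLT} and \eqref{eq:R1} provide a coupling with
\begin{equation}\label{eq:S3}
\big(\EE\norm{N^h-N^0}_t^2\big)^{1/2}\le Cw_i\,\omega(\ep_0).
\end{equation}

\step{Step 2: The case $k<i$.} Here $e'$ vanishes on $[s,t]$. Let $G(n)=DF_t(g+n)e'-DF_t(g)e'$. This function vanishes at zero and is $CBw_k$-Lipschitz on $V_t$. By \eqref{eq:flow},
\[
\psi(\lambda):=DF_s(g+\lambda e)e'-DF_t(g)e'=\EE[G(\lambda e+N^{\lambda e})].
\]
Differentiating the right side of \eqref{eq:S2} gives $|\psi''|\le CBw_kw_i$ on $[0,1/2]$. By \eqref{eq:S3},
\[
|\psi(\lambda)-\psi(0)|\le CBw_k\big(\lambda\norm e_t+w_i\,\omega(\ep_0)\big).
\]
Taylor's formula yields $|\psi'(0)|\le CBw_k\big(\norm e_t+w_i(\lambda+\lambda^{-1}\omega(\ep_0))\big)$. With \eqref{eq:S1}, this proves \eqref{eq:claim}.

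\step{Step 3: The case $k\ge i$.} Let $G(n)=F_t(g+n)-F_t(g)-DF_t(g)n$. Then $G(0)=0$ and
\begin{equation}\label{eq:Gquad}
|G(n)-G(n')|\le B(\norm n_t+\norm{n'}_t)\norm{n-n'}_t.
\end{equation}
Let $\psi(\lambda_1,\lambda_2)=\EE[G(h+N^h)]$. Since $N^h$ is centred, $\psi$ differs from $F_s(g+h)$ by an affine function. Thus $\partial_1\partial_2\psi(0)=D^2F_s(g)(e,e')$. By \eqref{eq:S2}, the third derivatives of $\psi$ are bounded by $CBw_i^2$.

Consider $\psi(\lambda,\lambda)-\psi(\lambda,0)-\psi(0,\lambda)+\psi(0,0)$. We have $\norm h_t\le Cw_i$. So by \eqref{eq:S3} and \eqref{eq:Gquad}, replacing $N^h$ by $N^0$ in each term costs at most $CBw_i^2\omega(\ep_0)$. What remains is the expectation of a mixed difference of $G$, bounded by $B\lambda^2\norm e_t\norm{e'}_t$. Therefore
\[
|\partial_1\partial_2\psi(0)|\le B\norm e_t\norm{e'}_t+CBw_i^2\big(\lambda+\lambda^{-2}\omega(\ep_0)\big).
\]
Since $w_i^2\le2^Jw_jw_k$, we obtain \eqref{eq:claim} again.
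\end{proof}

\subsection{Self-averaging for small Hurst parameter}\label{sec:avg}

\begin{proposition}\label{prop:avg}
There are $H_1,C,\vartheta>0$, depending only on $(d,\Lambda,\alpha)$, such that $\ep(\sigma)\le CH^{\vartheta/4}$ for all $H\le H_1$ and all smooth $\sigma$ with ellipticity constant $\Lambda$.
\end{proposition}

In this subsection $H\le1/8$, so that $\kappa=1/8$. We use the default weight, $\tau=1$ and $\phi(x)=f(x(1))$. Let $\Ss_\ell$ be the class of smooth coefficients with ellipticity constant $\Lambda$ and Lipschitz constant at most $\ell$. It is stable under $\sigma\mapsto\sigma^{s,t}$. It is also stable under $\sigma\mapsto\sigma(r,g(r)+x)$, so we may absorb an initial curve into $\sigma$ and $f$. Define
\[
\bar\ep(\ell)=\sup_{\sigma\in\Ss_\ell}\ep(\sigma),\qquad\beta=\beta(\ell)=\sup|DF_0(g)h|,
\]
where the second supremum is over $\sigma\in\Ss_\ell$, smooth $f$ with $|f|\le1$, all $g$, and $\norm h_0\le1$. By scaling, for such $\sigma$ and $f$,
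\begin{equation}\label{eq:Lip}
|\EE f(X_t^{s,g+h})-\EE f(X_t^{s,g})|\le\beta\norm h_{s,t},\qquad0\le s<t\le1,\quad h\in V_s.
\end{equation}
We shall bound each of $\bar\ep(\ell)$ and $\beta$ using the other, with constants independent of $\ell$. Below, $\sigma\in\Ss_\ell$.

\begin{lemma}\label{lem:betatoeps}
We have $\bar\ep(\ell)\le C(\beta+\beta^{1/2})$.
\end{lemma}
\begin{proof}
Let $a_*$ be an entry of $a$. Comparing the two dyadic partitions shows that $\norm h_{0,r}\le Cr^{-\alpha}\norm h_{0,1}$. By \eqref{eq:Lip}, for $\norm h_{0,1}\le1$, the means of $\int_0^ta_*(r,X_r^{g+h})\D r$ and $\int_0^ta_*(r,X_r^g)\D r$ differ by at most $C\beta$.

Now take any initial curve and $r<r'$. By \eqref{eq:flow}, \eqref{eq:Lip} and \eqref{eq:R0}, the variable $\EE[a_*(r',X_{r'})|\Ff_r]$ is within $C\beta(r'-r)^{-1/8}[M]_{0,r}$ of a constant. The covariance of $a_*(r,X_r)$ and $a_*(r',X_{r'})$ is thus at most $C\beta(r'-r)^{-1/8}$. Integrating, the variance of $\int_0^ta_*(r,X_r)\D r$ is at most $C\beta$.
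\end{proof}

\begin{lemma}\label{lem:linear}
If $\bar\ep(\ell)\le\ep_0$, then $\beta<\infty$ and $|D^2F_0(g)(h,h)|\le C\beta\norm h_0^2$.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:second}, the bound $|F_0|\le1$ and Taylor's formula give $\beta\le C$. It remains to show that $B_J\le C\beta$. Let $e,e'$ be atoms at $s$ with indices at most $J$, and put $t_l=1-2^{-l}(1-s)$. Consider the martingales
\[
U_t=\EE[f(X_1^{s,g})|\Ff_t],\qquad\Pi_t(e,e')=\int_s^tI_r(e)\,\D I_r(e')+\int_s^tI_r(e')\,\D I_r(e).
\]
The controls of $e$ and $e'$ are bounded by $2^{J/2}(1-s)^{-1/2}$. Hence $\norm{\Pi_{t_{l+1}}-\Pi_{t_l}}_{L^2}\le C2^{-l/2}$. By \eqref{eq:flow}, \eqref{eq:Lip} and \eqref{eq:R0}, $U_{t_{l+1}}$ is within $C\beta[M^{s,g}]_{t_l,t_{l+1}}$ of the $\Ff_{t_l}$-measurable variable $F_{t_{l+1}}(g+\Kk_{s,t_l}M^{s,g})$. Hence $\norm{U_{t_{l+1}}-U_{t_l}}_{L^2}\le C\beta$. By \eqref{eq:CM},
\[
|D^2F_s(g)(e,e')|=\Big|\sum_{l\ge0}\EE\big[(U_{t_{l+1}}-U_{t_l})(\Pi_{t_{l+1}}-\Pi_{t_l})\big]\Big|\le C\beta.\qedhere
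\]
\end{proof}

The constant curve $1$ has norm of order $H^{-1/2}$. The next lemma shows that, once a constant is removed, the curve generated by the past has norm of order one.

\begin{lemma}\label{lem:flat}
Let $s<t<1$, $\Delta=1-t$ and $N=\Kk_{s,t}m$. Then
\[
\norm{N-N(1)}_t\le C\Delta^{-1/2}\int_0^\infty|m_t-m_{t-\Delta v}|\,\min(v^{-11/8},v^{-19/8})\,\D v.
\]
\end{lemma}
\begin{proof}
Rescale so that $\Delta=1$. By \eqref{eq:controls}, the control of $N-N(1)$ is given by \eqref{eq:Kcontrol} with $k_v(u)$ replaced by
\[
k_v(u)-c_\nu u^{-\nu}(1+v)^{\nu-1}=c_\nu u^{-\nu}v^{\nu-1}\Psi(1/v),\qquad\Psi(z)=(1+uz)^{-1}-(1+z)^{\nu-1}.
\]
For $u\le1$, the $v$-derivative of this function is at most $Cu^{-5/8}\min(v^{-11/8},v^{-19/8})$ in absolute value. When $v\le1$, use the left side and \eqref{eq:kbound}. When $v\ge1$, use the right side with $\Psi(0)=0$, $|\Psi'|\le2$ and $\nu\le5/8$. Finally, a curve with control bounded by $u^{-5/8}$ has norm at most $C$, since $\alpha>1/8$.
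\end{proof}

We need the Krylov--Safonov hitting estimate \cite{KS79}; see \cite[Section 4]{Kry21} and \cite{Kry26} for general It\^o processes. Let $Q_r=[0,r^2]\times\{|x|\le r\}$ and $Q_r'=[5r^2/8,3r^2/4]\times\{|x|\le r/2\}$.

\smallskip\noindent
\textbf{(KS)} \emph{There is $c=c(d,\Lambda)>0$ with the following property. Let $(q_0,x)\in Q_{r/2}$. Let $(\Xi_q)_{q\ge q_0}$ be a continuous martingale started from $x$, with $\Lambda^{-1}I\le\D\langle\Xi\rangle/\D q\le\Lambda I$. Let $\Gamma\subset Q_r'$ be closed, with $|\Gamma|\ge|Q_r'|/2$. Then $(q,\Xi_q)$ hits $\Gamma$ before leaving $Q_r$ with probability at least $c$.}

\smallskip
No Markov property is assumed in (KS).

\begin{lemma}\label{lem:KS}
There is $\vartheta=\vartheta(d,\Lambda)\in(0,1/2]$ such that, for all $g$ and all $y\in\RR^d$,
\[
|F_0(g+\sqrt H\,y)-F_0(g)|\le C(H^{\vartheta/2}+\beta)(1+|y|)^{1/2}.
\]
\end{lemma}
\begin{proof}
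We may assume $g=0$ and $\beta<\infty$. Introduce the clock
\[
q(t)=\int_0^tK(1-u)^2\D u=1-(1-t)^{2H},
\]
and define the continuous function $z$ by $z(q(t),x)=F_t(x)$ for $x\in\RR^d$. Fix $r\le1/2$ and $(q(s),x)\in Q_{r/2}$. Let $M=M^{s,x}$, extended by zero before $s$, and set
\[
\Xi_t=x+\int_s^tK(1-u)\,\D M_u,\qquad U_t=F_t(x+\Kk_{s,t}M).
\]
Then $U$ is a bounded continuous martingale. In the clock $q$, the martingale $\Xi$ satisfies the hypothesis of (KS).

\step{Step 1: Reduction to finite dimension.} If $q(t)\le r^2$, then $\Delta:=1-t\ge e^{-r^2/H}\ge2^{-n}$, where $n=\lceil2r^2/H\rceil$. Put $Y=\max_{0\le i\le n}[M]_{1-2^{-i},1}$. Using the shortest of these intervals that contains $[(t-\Delta v)\vee0,t]$, we get
\[
|M_t-M_{t-\Delta v}|\le CY\Delta^{1/2}v^{2/5}(1+v)^{1/10},\qquad v>0.
\]
With this bound the integral in Lemma~\ref{lem:flat} converges. By \eqref{eq:Lip},
\begin{equation}\label{eq:approxmart}
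|U_t-z(q(t),\Xi_t)|\le C\beta Y\qquad\text{for all $t\ge s$ with $q(t)\le r^2$}.
\end{equation}
By \eqref{eq:Kol}, $\EE Y\le C_p(1+r^2/H)^{1/p}$ for every $p\ge1$.

\step{Step 2: Decay of the oscillation.} Replacing $f$ by $-f$ if necessary, the set
\[
\Gamma=Q_r'\cap\Big\{z\ge\inf_{Q_r}z+\tfrac12\osc_{Q_r}z\Big\}
\]
has at least half the measure of $Q_r'$. Stop $U$ when $(q(t),\Xi_t)$ hits $\Gamma$ or leaves $Q_r$. Optional stopping, (KS) and \eqref{eq:approxmart} give
\[
z(q(s),x)\ge\inf_{Q_r}z+\tfrac c2\osc_{Q_r}z-C\beta\,\EE Y.
\]
Choose $\vartheta\in(0,1/2]$ with $1-c/2\le2^{-\vartheta}$, and take $p=4/\vartheta$. We have shown that
\[
\osc_{Q_{r/2}}z\le2^{-\vartheta}\osc_{Q_r}z+C\beta(1+r^2/H)^{\vartheta/4},\qquad r\le1/2.
\]
Since $|z|\le1$ and $\sum_l2^{-\vartheta l}4^{\vartheta l/4}<\infty$, iteration yields
\[
\osc_{Q_r}z\le Cr^\vartheta+C\beta(1+r^2/H)^{\vartheta/4}.
\]
Take $r=\sqrt H|y|$. If this exceeds $1/2$, the lemma follows directly from $|F_0|\le1$.
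\end{proof}

The error term in Lemma~\ref{lem:KS} is proportional to $\beta$ but sublinear in $y$. Averaging over a wide Gaussian therefore allows us to absorb it.

\begin{lemma}\label{lem:epstobeta}
There are $\ep_1\in(0,\ep_0]$ and $H_2>0$, depending only on $(d,\Lambda,\alpha)$, such that $\bar\ep(\ell)\le\ep_1$ and $H\le H_2$ imply $\beta\le CH^{\vartheta/2}$.
\end{lemma}
\begin{proof}
Let $n\ge8$ and $H\le1/n$. Until $n$ is chosen at the end, constants do not depend on it. Put $\Delta=e^{-n}$, $t=1-\Delta$ and $t'=t-\sqrt\Delta$. Fix $g$ and let $\norm h_0\le1$. Write $\Kk_{0,t}\bar M^g=N_1+N_2$, where the independent curves $N_1$ and $N_2$ come from the increments on $[0,t']$ and $[t',t]$. Let $\zeta=N_1(1)$.

\step{Step 1: Three replacements.} We start from $F_0(g+h)=\EE F_t(g+h+\Kk_{0,t}M^{g+h})$ and use \eqref{eq:Lip} three times.

First, replace $M^{g+h}$ by $\bar M^g$. By Lemma~\ref{lem:CLT} and \eqref{eq:R0}, this costs at most $C\beta e^{n/8}\omega(\ep_1)$.

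Second, replace $h$ by $h(1)$. On $[t,1]$ we have $h=\Kk_{0,t}m+\tilde h$, where $m=\int_0^\cdot h^*(r)\D r$ and $\tilde h$ has control $h^*\mathbf 1_{(t,1]}$. By \eqref{eq:unit}, $|m_t-m_{t-\Delta v}|\le C\Delta v$ for all $v$. Also $\norm{\tilde h}_t\le C\sqrt\Delta$ and $|\tilde h(1)|\le C\sqrt H\Delta^\nu$, while a constant $x$ has norm $\norm x_t\le C|x|\Delta^{-H}/\sqrt H$. With Lemma~\ref{lem:flat} we obtain $\norm{h-h(1)}_t\le C\sqrt\Delta$.

Third, replace $N_1$ by $\zeta$. Lemma~\ref{lem:flat}, applied to $\bar M^g$ stopped at $t'$, gives
\[
\EE\norm{N_1-\zeta}_t\le C\int_{\Delta^{-1/2}}^\infty v^{1/2-19/8}\,\D v\le C\Delta^{1/4}.
\]
Set $u(x)=\EE F_t(g+N_2+x)$. Neither $u$ nor the law of $\zeta$ depends on $h$, and we have proved that
\begin{equation}\label{eq:three}
|F_0(g+h)-\EE u(\zeta+h(1))|\le C\beta\big(e^{n/8}\omega(\ep_1)+e^{-n/4}\big).
\end{equation}

\step{Step 2: Gaussian averaging.} Since $\Delta^{-H}\le e$, Lemma~\ref{lem:KS} rescaled to $[t,1]$ gives
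\[
|u(x)-u(x')|\le C(H^{\vartheta/2}+\beta)\big(1+|x-x'|/\sqrt H\big)^{1/2}.
\]
The covariance $\Sigma$ of $\zeta$ lies between $\Lambda^{-1}q(t')I$ and $\Lambda q(t')I$. As $nH\le1$, the number $q(t')$ is comparable to $nH$. Hence
\[
|\nabla_x\EE u(x+\zeta)|=\big|\EE[(u(x+\zeta)-u(x))\Sigma^{-1}\zeta]\big|\le C(H^{\vartheta/2}+\beta)\,n^{1/4}(nH)^{-1/2}.
\]
Recall that $|h(1)|\le C\sqrt H$. Using \eqref{eq:three} for $h$ and for $0$, we find
\[
|F_0(g+h)-F_0(g)|\le C\beta\big(e^{n/8}\omega(\ep_1)+n^{-1/4}\big)+CH^{\vartheta/2}.
\]

\step{Step 3: Absorption.} Apply this bound to $\lambda h$ with $\lambda\in(0,1]$. Taylor's formula and Lemma~\ref{lem:linear} give
\[
\beta\le C\beta\Big(\lambda+\lambda^{-1}n^{-1/4}+\lambda^{-1}e^{n/8}\omega(\ep_1)\Big)+C\lambda^{-1}H^{\vartheta/2}.
\]
Choose $\lambda$, then $n$, then $\ep_1$, so that the first term is at most $\beta/2$, and set $H_2=1/n$. Since $\beta<\infty$, the lemma follows.
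\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avg}]
By Lemmas~\ref{lem:betatoeps} and~\ref{lem:epstobeta}, there is $H_1>0$ such that, for $H\le H_1$ and every $\ell$,
\[
\bar\ep(\ell)\le\ep_1\quad\Longrightarrow\quad\bar\ep(\ell)\le CH^{\vartheta/4}\le\ep_1/2.
\]
Coefficients in $\Ss_0$ do not depend on $x$, so $\bar\ep(0)=0$. It therefore suffices to prove that the non-decreasing function $\bar\ep$ is continuous, for fixed $H$.

Let $\ell<\ell'$ and $\sigma\in\Ss_{\ell'}$. By absorbing the initial curve we may take $g=0$ in \eqref{eq:defect}. The coefficient $\hat\sigma(r,x)=\sigma(r,\ell x/\ell')$ belongs to $\Ss_\ell$. Let $X$ and $\hat X$ be the corresponding solutions, with the same Brownian motion and the same initial curve $h$, where $\norm h_0\le1$. The difference $Z_r=\sigma(r,X_r)-\hat\sigma(r,\hat X_r)$ satisfies $|Z_r|\le\ell|X_r-\hat X_r|+(\ell'-\ell)|X_r|$. Thus
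\[
\EE|Z_r|^2\le2\ell^2\int_0^rK(r-u)^2\,\EE|Z_u|^2\D u+2(\ell'-\ell)^2\,\EE|X_r|^2.
\]
By \eqref{eq:unit}, $\int_0^1\EE|X_r|^2\D r\le C$. The Volterra--Gr\"onwall inequality gives $\int_0^1\EE|Z_r|^2\D r\le C_{H,\ell}^2(\ell'-\ell)^2$, with $C_{H,\ell}$ locally bounded in $\ell$. Using this for $h$ and for $0$, we get $\bar\ep(\ell')\le\bar\ep(\ell)+CC_{H,\ell}(\ell'-\ell)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:memory}}\label{sec:proofmemory}
From now on constants are structural.

\step{Step 1: Smooth data.} Choose $\alpha\in(\kappa,1/2)$ as follows: $\alpha=\theta/2$ in regime (E), $2\alpha\ge\theta$ in regime (UC), and $2\alpha+\eta H\ge\theta$ in regime (H\"o).

We check the hypothesis of Proposition~\ref{prop:second}. In regime (E) it follows from Proposition~\ref{prop:avg} when $H_0$ is small. In the other regimes we only use an inequality
\begin{equation}\label{eq:smallosc}
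|a(t,x)-a(t,y)|\le\ep_2+L|x-y|,
\end{equation}
with $\ep_2$ small in terms of $(d,\Lambda,\kappa,\alpha)$ and $L$ structural. Comparing both brackets in \eqref{eq:defect} with the integral of the diffusion matrix along $g$, and using \eqref{eq:unit}, gives $\ep(\sigma^{s,t})\le C_0(\ep_2+L\tau^H)$ with $C_0=C_0(d,\Lambda,\alpha)$. Decreasing $\tau$ only strengthens the theorem, so we may assume that this is at most $\ep_0$.

We may also assume $\delta\le\tau/2$. Choose $i\ge1$ with $t=2^{-i}\tau\in[\delta,2\delta)$. Put $N=\Kk_{0,t}M^g$ and $N'=\Kk_{0,t}M^{g'}$. These curves are centred, and $g=g'$ on $[t,1]$. With $G$ as in \eqref{eq:Gquad}, we thus have $\Phi(g)-\Phi(g')=\EE[G(N)-G(N')]$. By Proposition~\ref{prop:second}, \eqref{eq:R1} and \eqref{eq:Kol},
\[
|\Phi(g)-\Phi(g')|\le C\,\EE\big[(\norm N_t+\norm{N'}_t)\norm{N-N'}_t\big]\le C\delta^{2\alpha}\sup_{r\le t}\norm{\sigma(r,X_r^g)-\sigma(r,X_r^{g'})}_{L^{12}}.
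\]
The last factor is always bounded. In regime (H\"o) it is at most $C\delta^{\eta H}$, because $\norm{X_r^g-X_r^{g'}}_{L^{12}}\le C\delta^H$ for $r\le t$. Smooth cylindrical functions with $|\phi|\le1$ determine the total variation norm, so \eqref{eq:memory} follows.

\step{Step 2: Lipschitz coefficients without drift.} Mollify $a$ in $x$. This preserves ellipticity, \eqref{eq:smallosc} and H\"older bounds. The square roots converge uniformly to $a^{1/2}$, so the solutions converge in $L^2$ at each time. The estimate of Step 1 passes to the limit for each smooth cylindrical $\phi$.

\step{Step 3: The drift.} We encode the drift as a correlation with one more coordinate. For $R>0$ let
\[
\hat a=\begin{pmatrix}a&c\\c^\top&1\end{pmatrix},\qquad c(t,x)=\frac{b(t,x)}{R\,K(1-t)},\qquad\text{so that}\quad|c|\le\frac{\norm b_\infty}{R\sqrt{2H}}.
\]
For a large structural $R$, the matrix $\hat a$ has ellipticity constant $2\Lambda$. It satisfies \eqref{eq:smallosc} in regime (UC), and it is $\eta$-H\"older in regime (H\"o).

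Let $(X,Y)$ solve the driftless SVE in $\RR^{d+1}$ with diffusion matrix $\hat a$ and initial curve $(g,0)$. Let $\hat\mu^g$ be its law on $[\tau,1]$ and $(M,W^0)$ its driving martingale. Then $W^0$ is a Brownian motion, and $Y_1=\int_0^1K(1-r)\D W_r^0$ is standard normal. Under $e^{RY_1-R^2/2}\PP$, Girsanov's theorem shows that $M-\int b(r,X_r)\D r$ is a martingale with bracket $\int a(r,X_r)\D r$. So under this measure $X$ has the law of the solution of \eqref{eq:SVE}. By H\"older's inequality, for every $p<\infty$,
\[
\norm{\mu^g-\mu^{g'}}_{\rm TV}\le\int e^{Ry(1)-R^2/2}\,\D|\hat\mu^g-\hat\mu^{g'}|\le C_{p,R}\norm{\hat\mu^g-\hat\mu^{g'}}_{\rm TV}^{1-1/p}.
\]
Apply Step 2 with $(d+1,2\Lambda)$ and a slightly larger exponent than $\theta$, and take $p$ large. The resulting $H_0$ does not depend on $b$.\qed

\section{Smoothing and integration by parts}\label{sec:IBP}

Let $\chi$ be the continuous function equal to $0$ on $[0,1/2]$, equal to $1$ on $[1,\infty)$, and affine in between. Put $\chi_k(t)=\chi(2^kt)$. H\"older coefficients are uniformly continuous, so in every regime \eqref{eq:memory} holds with some exponent above $1/2$ and no condition on $\norm{g-g'}_\infty$. For any $g\in\Cc((0,1])$, however singular at zero, the laws $\mu^{\chi_kg}$ therefore converge in total variation. This extends $\mu^g$, $\Phi$ and Theorem~\ref{thm:memory} to $\Cc((0,1])$.

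For $\alpha>0$ and $h$ locally Lipschitz on $(0,1]$, set
\[
|h|_{(\alpha)}=\operatorname*{ess\,sup}_{0<t\le1}\ t^{\alpha-H}\big(|h(t)|+t|h'(t)|\big).
\]
This is finite for constants when $\alpha=H$, and for multiples of the kernel when $\alpha=1/2$. We write $D^n\Phi(g)(h_1,\dots,h_n)$ for $\partial_{\lambda_1}\cdots\partial_{\lambda_n}\Phi(g+\sum_i\lambda_ih_i)$ at $\lambda=0$.

\begin{theorem}\label{thm:IBP}
Assume one of the regimes {\rm(E)}, {\rm(UC)} or {\rm(H\"o)}. Let $g\in\Cc([0,1])$, and let $\phi$ be a bounded Borel functional of the path on $[\tau,1]$.
\begin{enumerate}
\item[A)] For every $r<\theta/H$,
\[
\norm{x\mapsto\Phi(g+x)}_{\Cc^r(\RR^d)}\le C\norm\phi_\infty.
\]
\item[B)] Let $|h_i|_{(\alpha_i)}<\infty$ for $i\le n$, and let $p\ge1$ satisfy $p(\alpha_1+\dots+\alpha_n)<\theta$. Then the limit
\[
\pi=\lim_{k\to\infty}\EE\big[\Pi_1(\chi_kh_1,\dots,\chi_kh_n)\,\big|\,X_t^g,\ t\in[\tau,1]\big]
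\]
exists in $L^p$, with $\norm\pi_{L^p}\le C\prod_i|h_i|_{(\alpha_i)}$. The derivative below exists, and
\[
D^n\Phi(g)(h_1,\dots,h_n)=\EE[\phi(X^g)\,\pi].
\]
\end{enumerate}
The constants are structural, apart from their dependence on $r$, or on $n$, $p$ and the $\alpha_i$.
\end{theorem}

\begin{remark}
Since $\theta>1/2$, part B) always gives one derivative along the kernel. In regime (H\"o) we may take $\theta>1$, which gives two. As $\delta\to0$, $K(\delta+\cdot)$ converges to $K$ in $|\cdot|_{(\alpha)}$ for every $\alpha>1/2$. So these derivatives are also the limits of derivatives along shifted kernels, as in \cite{GP25}.
\end{remark}

\begin{proof}
Assume $|\phi|\le1$, and let $\theta'<\theta$ be as close to $\theta$ as needed.

\step{Step 1: Cameron--Martin directions.} Let $e_1,\dots,e_n$ lie in the unit ball of $\Hh$. By Lemma~\ref{lem:Girsanov}, each derivative of $\lambda\mapsto\Phi(g+\sum_i\lambda_ie_i)$ is bounded on $[-1,1]^n$, uniformly in $g$. This persists for $g\in\Cc((0,1])$ by uniform approximation. We use the interpolation inequality
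\[
\norm\psi_{\Cc^n}\le C\norm\psi_\infty^{1-n/N}\norm\psi_{\Cc^N}^{n/N}
\]
on $[-1,1]^n$, with $N$ large. Suppose that $e_1$ vanishes on $[\delta,1]$, so that $\norm{e_1}_\infty\le\delta^H$. Theorem~\ref{thm:memory} bounds $\psi(\lambda)=\Phi(g+\sum_{i\ge1}\lambda_ie_i)-\Phi(g+\sum_{i\ge2}\lambda_ie_i)$ by $C\delta^\theta$. Therefore
\begin{equation}\label{eq:I1}
|D^n\Phi(g)(e_1,\dots,e_n)|\le C\delta^{\theta'}.
\end{equation}
In the same way, with no support condition on the $e_i$,
\begin{equation}\label{eq:I2}
|(D^n\Phi(g)-D^n\Phi(g'))(e_1,\dots,e_n)|\le C\delta^{1/2}\qquad\text{if $g=g'$ on $[\delta,1]$}.
\end{equation}

\step{Step 2: Dyadic decomposition.} Let $|h|_{(\alpha)}\le1$. Put $h^0=\chi_0h$ and $h^j=(\chi_j-\chi_{j-1})h$ for $j\ge1$. With $\delta=2^{1-j}$, the curve $h^j$ is supported in $[\delta/4,\delta]$ and $|(h^j)'|\le C\delta^{H-\alpha-1}$. Its control is the convolution of $\iota$ with $(h^j)'$. For $t>2\delta$ we use that $(h^j)'$ has integral zero, and we find
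\[
|(h^j)^*(t)|\le C\delta^{-\alpha-1/2}\min\big(1,(\delta/t)^{\nu+1}\big),\qquad\text{so that}\quad\norm{h^j}_\Hh\le C2^{\alpha j}.
\]
Normalise $|h_i|_{(\alpha_i)}=1$. By \eqref{eq:I1}, uniformly in $g\in\Cc((0,1])$,
\begin{equation}\label{eq:I3}
|D^n\Phi(g)(h_1^{j_1},\dots,h_n^{j_n})|\le C\,2^{\sum_i\alpha_ij_i-\theta'\max_ij_i}.
\end{equation}
The right side is summable over $(j_1,\dots,j_n)$ when $\sum_i\alpha_i<\theta'$.

\step{Step 3: Proof of B).} The smooth functions $\lambda\mapsto\Phi(g+\sum_i\lambda_i\chi_kh_i)$ converge uniformly to $\Phi(g+\sum_i\lambda_ih_i)$. Expand their mixed derivative in any subset of the variables into dyadic pieces. Each term converges uniformly by \eqref{eq:I2}, and \eqref{eq:I3} gives a summable majorant. So these derivatives converge uniformly. Hence $D^n\Phi(g)(h_1,\dots,h_n)$ exists and is the sum of the terms $D^n\Phi(g)(h_1^{j_1},\dots,h_n^{j_n})$.

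By \eqref{eq:CM}, such a term equals $\EE[\phi(X^g)\pi_{\mathbf j}]$, where $\pi_{\mathbf j}$ is the conditional expectation of $\Pi_1(h_1^{j_1},\dots,h_n^{j_n})$ given the path on $[\tau,1]$. Taking the supremum over $\phi$ shows that \eqref{eq:I3} bounds $\norm{\pi_{\mathbf j}}_{L^1}$. We also have $\norm{\pi_{\mathbf j}}_{L^q}\le C_q2^{\sum_i\alpha_ij_i}$ for all $q<\infty$. Interpolating with $q$ large gives, for any $\theta''<\theta'$,
\[
\norm{\pi_{\mathbf j}}_{L^p}\le C\,2^{\sum_i\alpha_ij_i-(\theta''/p)\max_ij_i}.
\]
This is summable when $\theta''>p\sum_i\alpha_i$, and B) follows with $\pi=\sum_{\mathbf j}\pi_{\mathbf j}$.

\step{Step 4: Proof of A).} We may assume that $r>1$ is not an integer and that $rH<\theta'$. Let $h$ be a constant unit vector. By Step 3, the derivative of $x\mapsto\Phi(g+x)$ along $h$ is $\sum_ju_j$, where $u_j(x)=D\Phi(g+x)(h^j)$. Repeat the argument of Step 3 with the direction $h^j$ fixed and $l\le\lfloor r\rfloor$ further constant directions. Since $lH<\theta'$, summing \eqref{eq:I3} gives
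\[
\norm{u_j}_{\Cc^l}\le C2^{j((l+1)H-\theta')}.
\]
Interpolation between $l=\lfloor r\rfloor-1$ and $l=\lfloor r\rfloor$ yields $\norm{u_j}_{\Cc^{r-1}}\le C2^{j(rH-\theta')}$, which is summable.
\end{proof}

\begin{corollary}\label{cor:limit}
Drop the Lipschitz condition from the standing assumption, and assume one of the three regimes. Fix $g\in\Cc([0,1])$. Let $X^{n,x}$ solve \eqref{eq:SVE} with initial curve $g+x$ and with $a,b$ replaced by a sequence of spatial mollifications. Along a subsequence, $X^{n,x}$ converges in law for every $x\in\RR^d$. The limit laws satisfy Theorem~\ref{thm:IBP} A). If $a$ and $b$ are continuous in $x$, they are laws of weak solutions of \eqref{eq:SVE}.
\end{corollary}
\begin{proof}
The driving semimartingales are tight in $\Cc^{\gamma'}$ for $\gamma'\in(1/2-H,1/2)$, and $X^{n,x}-g-x$ is their image under a fixed continuous linear map. Extract a subsequence that converges for rational $x$. By Theorem~\ref{thm:IBP} A), for every $\tau>0$ the laws on $[\tau,1]$ are Lipschitz in $x$ for total variation, uniformly in $n$. So the subsequence converges for all $x$.

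For non-integer $r$, a $\Cc^r$ bound is equivalent to a bound on finite differences. The latter passes to the limit for continuous $\phi$, and hence holds in total variation. If the coefficients are continuous in $x$, their mollifications converge locally uniformly for each $t$. The martingale problem for the driving semimartingale then passes to the limit.
\end{proof}

\subsection{Is there room for more derivatives?}

\begin{proposition}\label{prop:sharp}
Let $H\in(0,1/2)$, $\eta\in(0,1]$, $r>1/H+\eta$, $d=1$ and $b=0$. There are coefficients $a_\delta$, smooth in $x$, with $\eta$-H\"older constant at most one and $\norm{a_\delta-1}_\infty\to0$, such that
\[
\norm{x\mapsto\EE[e^{\mathrm iX_1^x}]}_{\Cc^r(\RR)}\to\infty\qquad\text{as }\delta\to0.
\]
\end{proposition}

Thus the threshold $1/H+\eta$ is optimal in regime (H\"o), even for an analytic test function. Taking $\eta$ small and adding independent coordinates shows that no order $r>1/H$ is possible in regimes (E) or (UC), for any $d$ and any $\Lambda>1$.

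\begin{proof}
Let $a_\delta(t,x)=1+\frac12\delta^{\eta H}\cos(\delta^{-H}x)\mathbf 1_{t\le\delta}$, and let $N^x=\int_0^\delta K(1-t)\D M_t^x$. Then
\[
\EE[e^{\mathrm iX_1^x}]=e^{\mathrm ix-(1-\delta)^{2H}/2}\,v(x),\qquad v(x)=\EE[e^{\mathrm iN^x}].
\]
The function $v$ has period $2\pi\delta^H$, and $\operatorname{Re}v(x)=1-\frac12\EE|N^x|^2+O(\delta^2)$.

For $t\le\delta$ we have $\EE|X_t^x-x|^2\le\frac32\delta^{2H}$. So $\EE\cos(\delta^{-H}X_t^x)$ is at least $1/4$ at $x=0$, and at most $-1/4$ at $x=\pi\delta^H$. As $K(1-t)^2\ge2H$, the values of $\EE|N^x|^2$ at these two points differ by at least $\frac H2\delta^{1+\eta H}$. Hence $\osc\operatorname{Re}v\ge c\delta^{1+\eta H}$ for small $\delta$. A function of period $P$ has oscillation at most $C_rP^r$ times its $\Cc^r$ norm. Therefore $\norm v_{\Cc^r}\ge c\delta^{1+\eta H-rH}\to\infty$. Multiplication by $e^{-\mathrm ix}$ is bounded on $\Cc^r$, and the claim follows.
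\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:finite}}\label{sec:app}
In this appendix constants may depend on $H$, $\sigma$ and $\phi$, but not on $s$ or $g$. For smooth data, $g\mapsto X^{s,g}_t$ is twice continuously differentiable in $L^p$. Let $Y$ and $Y'$ be its derivatives along $h$ and $h'$, and let $Z$ be the mixed derivative. They solve the linearised equations, and the BDG inequality gives
\begin{align*}
\norm{Y_t}_{L^4}^2&\le2|h(t)|^2+C\int_s^t(t-r)^{2H-1}\norm{Y_r}_{L^4}^2\,\D r,\\
\norm{Z_t}_{L^2}^2&\le C\int_s^t(t-r)^{2H-1}\big(\norm{Z_r}_{L^2}^2+\norm{Y_r}_{L^4}^2\norm{Y_r'}_{L^4}^2\big)\,\D r.
\end{align*}
Let $z(t)=\max(1,(\tau-s)/(t-s))^{1/5}$ and $|h|_*=\sup_{t>s}|h(t)|/z(t)$. For $0\le k\le4$ we have $\int_s^t(t-r)^{2H-1}z(r)^k\D r\le Cz(t)^k$. The resolvent of $Ct^{2H-1}$ is bounded by a multiple of $t^{2H-1}$ on $(0,1]$. The Volterra--Gr\"onwall inequality therefore yields
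\[
\norm{Y_t}_{L^4}\le C|h|_*\,z(t),\qquad\norm{Z_t}_{L^2}\le C|h|_*|h'|_*\,z(t)^2.
\]
Since $z=1$ on $[\tau,1]$, we get $|D^2F_s(g)(h,h')|\le C|h|_*|h'|_*$.

Let $e$ be a $j$-atom at $s$ and $\rho=\rho_{s,j}$. If $j<0$ then $|e|\le1$. If $j\ge0$ then, as $0<\ua-H\le3/16<1/5$,
\[
|e(t)|\le C\rho^H\min\Big(1,\frac\rho{t-s}\Big)^{1/2-H}\le C\rho^H\Big(\frac\rho{t-s}\Big)^{\ua-H}\le C2^{-\ua j}z(t).
\]
Thus $|e|_*\le C2^{-\ua j_+}\le Cw_j/\varrho$, and $B<\infty$.

Finally, any $h\in V_s$ can be written as $\sum_jc_je_j$, where $e_j$ is a $j$-atom and $c_j=\rho_{s,j}^{1/2}\norm{h^*}_{L^\infty(A_{s,j})}$. Only finitely many negative indices occur, and $c_j=O(2^{\kappa j})$. Since $\kappa<\ua$, the series converges for $|\cdot|_*$. Expanding $h$ and $h'$ in this way gives $|D^2F_s(g)(h,h')|\le B\norm h_s\norm{h'}_s$.\qed

\begin{thebibliography}{Ham25}
\bibitem[AL87]{AL87} M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40, 1987.
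\bibitem[BdF26]{BdF26} G. Bolli and F. de Feo. Optimal control of stochastic Volterra integral equations with completely monotone kernels and stochastic differential equations on Hilbert spaces with unbounded control and diffusion operators. arXiv:2602.17578, 2026.
\bibitem[Caf89]{Caf89} L. Caffarelli. Interior a priori estimates for solutions of fully non-linear equations. \emph{Ann. of Math.} 130, 1989.
\bibitem[CG16]{CG16} R. Catellier and M. Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem[DGr23]{DGr23} A. Dunlap and C. Graham. Renormalization flow for the 2D nonlinear stochastic heat equation: pointwise statistics and universality. arXiv:2308.11850, 2023.
\bibitem[DGu22]{DGu22} A. Dunlap and Y. Gu. A forward-backward SDE from the 2D nonlinear stochastic heat equation. \emph{Ann. Probab.} 50, 2022.
\bibitem[EK86]{EK86} S. Ethier and T. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
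\bibitem[Fri24]{Fri24} M. Friesen. Regular occupation measures of Volterra processes. arXiv:2404.05381, 2024.
\bibitem[GP25]{GP25} I. Gasteratos and A. Pannier. Kolmogorov equations for stochastic Volterra processes with singular kernels. arXiv:2509.21608, 2025.
\bibitem[Ham24]{Ham24} Y. Hamaguchi. Markovian lifting and asymptotic log-Harnack inequality for stochastic Volterra integral equations. \emph{Stochastic Process. Appl.} 178, 2024.
\bibitem[Ham25]{Ham25} Y. Hamaguchi. Weak well-posedness of stochastic Volterra equations with completely monotone kernels and nondegenerate noise. \emph{Ann. Appl. Probab.} 35, 2025.
\bibitem[Kry21]{Kry21} N. V. Krylov. On stochastic It\^o processes with drift in $L_d$. \emph{Stochastic Process. Appl.} 138, 2021.
\bibitem[Kry26]{Kry26} N. V. Krylov. Stochastic It\^o equations and parabolic second-order equations with singular drift. arXiv:2605.03236, 2026.
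\bibitem[KS79]{KS79} N. V. Krylov and M. V. Safonov. An estimate for the probability of a diffusion process hitting a set of positive measure. \emph{Dokl. Akad. Nauk SSSR} 245:18--20, 1979.
\bibitem[KS81]{KS81} N. V. Krylov and M. V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Math. USSR-Izv.} 16:151--164, 1981.
\bibitem[Pan26]{Pan26} A. Pannier. Functional integration by parts formulae for stochastic Volterra processes. arXiv:2605.30068, 2026.
\bibitem[Saf88]{Saf88} M. V. Safonov. Unimprovability of estimates of H\"older constants for solutions of linear elliptic equations with measurable coefficients. \emph{Math. USSR-Sb.} 60:269--281, 1988.
\bibitem[Sim97]{Sim97} L. Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations} 5, 1997.
\bibitem[VZ19]{VZ19} F. Viens and J. Zhang. A martingale approach for fractional Brownian motions and related path dependent PDEs. \emph{Ann. Appl. Probab.} 29, 2019.
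\bibitem[Zha10]{Zha10} X. Zhang. Stochastic Volterra equations in Banach spaces and stochastic partial differential equation. \emph{J. Funct. Anal.} 258, 2010.
\end{thebibliography}

\end{document}
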